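# Irredundant sets in nonseparable C\*-algebras: a solution of the Hida–Koszmider problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hida and Koszmider asked whether it is consistent that every nonseparable (AF, scattered) C\*-algebra (of operators on $\ell_2$) contains an uncountable irredundant set. They noted that even the commutative case was open. We settle both problems. In ZFC we construct a nonseparable scattered AF algebra $A\subseteq B(\ell_2)$ in which every nonseparable C\*-subalgebra equals $A$ modulo a separable ideal. It has no uncountable irredundant set and no nonseparable commutative subquotient. In contrast, $\mathrm{MA}_{\omega_1}$ implies that every nonseparable commutative C\*-algebra has an uncountable irredundant set.

## 1. Introduction

Subalgebras are C\*-subalgebras, and ideals are closed and two-sided. A subset $X$ of a C\*-algebra is *irredundant* if $x\notin C^*(X\setminus\{x\})$ for every $x\in X$. This is the C\*-algebraic counterpart of a biorthogonal system. Irredundant sets are norm discrete, so in a separable algebra they are countable.

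A *subquotient* is a quotient of a subalgebra. Subalgebras of quotients are subquotients, and an irredundant set in a subquotient lifts to an irredundant set in the algebra.

Hida and Koszmider posed the following questions [HK, Questions 1.3 and 1.6], calling the first the main question.

**Question 1.** Is it consistent that every nonseparable (AF, scattered) C\*-algebra (of operators in $B(\ell_2)$) contains an uncountable irredundant set?

**Question 2.** Is it consistent that every nonseparable scattered (or even AF) C\*-algebra has a nonseparable commutative subalgebra in one of its quotients?

### Previous results

To our knowledge, the best earlier results are the following.

* There are nonseparable commutative C\*-algebras without uncountable irredundant sets under CH (Kunen, see [Ne]) and under $\mathfrak b=\omega_1$ (Todorčević [T1]).
* Under $\diamondsuit$ there is a scattered AF example in $B(\ell_2)$ with no nonseparable commutative subalgebra [HK].
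* Under $\mathrm{MA}+\neg\mathrm{CH}$, every uncountable Boolean algebra has an uncountable irredundant set, and so does $C(K)$ for every nonmetrizable *totally disconnected* compact $K$ (Todorčević [T2, T3]). The general commutative case is recorded as open in [HK] and [Hi].
* Under PFA, every nonseparable scattered C\*-algebra has an uncountable set with the weaker property of being *almost irredundant* (Hida [Hi]).
* In ZFC there are nonseparable C\*-algebras without nonseparable commutative subalgebras (Popa [Po], Bice–Koszmider [BK]). These examples have uncountable irredundant sets, as observed in [HK].

### New results

**Theorem A (ZFC).** *There is a scattered AF algebra $A\subseteq B(\ell_2)$ of density $\omega_1$, which is the union of an increasing chain $(A_\gamma)_{\gamma<\omega_1}$ of separable ideals, such that every nonseparable subalgebra $B\subseteq A$ satisfies*
$$B+A_\gamma=A\quad\text{for some }\gamma<\omega_1 .$$
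*Every irredundant subset of $A$ is countable, and every commutative subquotient of $A$ is separable.*

Thus Questions 1 and 2 have negative answers in all their stated forms.

**Theorem B ($\mathrm{MA}_{\omega_1}$).** *A nonseparable C\*-algebra $C$ has an uncountable irredundant set in each of the following cases:*

1. *$C$ is commutative;*
2. *all irreducible representations of $C$ are finite-dimensional;*
3. *$C$ is of type I and its dual ball is countably tight in the weak\* topology.*

Together with Kunen's example, this shows that the existence of a commutative counterexample is independent of ZFC.

### Method

Theorem B follows the strategy of Bačák and Hájek [BH], which builds on [T3]. To obtain a biorthogonal system whose functionals have a prescribed form, one uses a forcing axiom to produce an operator into $c_0(\omega_1)$ whose coordinates already have that form. In [BH] the coordinates are to be weak\* continuous. Here they are differences of characters, or evaluations of irreducible representations at vectors. With these choices the operator is automatically surjective, and the resulting system is irredundant.

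We use only the strategy of [BH], not its statements. In particular, our operators act on the space and not on its dual. (The weak\*-to-pointwise continuous operator $X^*\to c_0(\omega_1)$ with nonseparable range, asserted in the arXiv version of [BH], cannot exist when countably many functionals separate the points of $X$.)

The algebra of Theorem A is designed to defeat this strategy. It has irreducible representations $\pi_\alpha$, $\alpha<\omega_1$, whose vector states converge, as $\alpha$ increases to a limit ordinal $\delta$, to a *faithful* normal state in the representation $\pi_\delta$. We also prescribe how this weak convergence fails to be strong. Pressing down then forces every nonseparable subalgebra to act irreducibly in all but countably many $\pi_\alpha$. The algebra is thin-tall in the sense of Ghasemi and Koszmider [GK]. Sections 3–6, which prove Theorem A, are independent of Section 2.

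## 2. Proof of Theorem B

We use three standard facts about compact Hausdorff spaces [Ju]. A compact space with no uncountable discrete subspace is countably tight. Finite products of countably tight compact spaces are countably tight. So are their continuous Hausdorff images.

The forcing in the next lemma is modelled on Todorčević's arguments in [T3]; see also [Hi].

**Lemma 2.1 ($\mathrm{MA}_{\omega_1}$).** *Let $\{g_\nu:\nu<\omega_1\}$ be dense in a Banach space $X$, and let $L\subseteq X^*$ be weak\* compact and countably tight. Let $S\subseteq\omega_1$ be uncountable, and let $\mu_\alpha\in L$, $\alpha\in S$, satisfy $\mu_\alpha(g_\nu)=0$ for $\nu<\alpha$. Then there is an uncountable $\Gamma\subseteq S$ such that $(\mu_\alpha(x))_{\alpha\in\Gamma}\in c_0(\Gamma)$ for every $x\in X$.*

*Proof.* Conditions are triples $(F,G,n)$, where $F\subseteq S$ and $G\subseteq\omega_1$ are finite and $n\ge1$. Put $(F',G',n')\le(F,G,n)$ if $F'\supseteq F$, $G'\supseteq G$, $n'\ge n$, and
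$$|\mu_\alpha(g_\nu)|<1/n\qquad(\alpha\in F'\setminus F,\ \nu\in G).$$

We check the countable chain condition. Given conditions $(F_i,G_i,n_i)$, $i<\omega_1$, we may assume that all $n_i$ equal $n$ and that the $F_i$ form a $\Delta$-system with root $R$. We may also assume that all the sets $E_i=F_i\setminus R$ have the same size $r$. If $r=0$, the conditions are compatible. Otherwise, thin out so that every element of $E_j$ exceeds every element of $G_i$ whenever $i<j$.

Put $z_i=(\mu_\alpha)_{\alpha\in E_i}\in L^r$. Since $L$ is bounded and the $E_i$ are disjoint, the $\omega_1$-sequence $(z_i)$ converges to $0$. By countable tightness there is $j$ with $0\in\overline{\{z_i:i<j\}}$. Choose $i<j$ such that $|\mu_\alpha(g_\nu)|<1/n$ for all $\alpha\in E_i$ and $\nu\in G_j$. Then $(F_i\cup F_j,G_i\cup G_j,n)$ extends both conditions.

For $\nu<\omega_1$ and $m\ge1$, the conditions with $\nu\in G$, $n\ge m$ and $F\not\subseteq\nu$ are dense, because any $\alpha\in S$ above $G$ can be added to $F$. Take a filter meeting all these dense sets, and let $\Gamma$ be the union of its first coordinates. Then $\Gamma$ is uncountable.

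If $(F,G,n)$ is in the filter and $\nu\in G$, then $|\mu_\alpha(g_\nu)|<1/n$ for all $\alpha\in\Gamma\setminus F$. This proves the conclusion for each $g_\nu$, and hence for each $x\in X$. ∎

**Proof of (1).** Passing to a subalgebra, assume that $C$ has density $\omega_1$. Write its unitization as $C(K)$. It suffices to find an uncountable set $\Gamma$, points $x_\alpha,y_\alpha\in K$ and functions $f_\alpha\in C(K)$ with
$$f_\beta(x_\alpha)-f_\beta(y_\alpha)=\delta_{\alpha\beta}\qquad(\alpha,\beta\in\Gamma).\tag{2.1}$$
Indeed, after subtracting constants we have $f_\alpha\in C$. The subalgebra $\{f:f(x_\alpha)=f(y_\alpha)\}$ then contains every $f_\beta$ except $f_\alpha$.

If $K$ has an uncountable discrete subspace, take all $y_\alpha$ equal to one of its points, let the $x_\alpha$ be its other points, and apply Urysohn's lemma.

Otherwise $K$ is countably tight, and so is $L=\{\delta_x-\delta_y:x,y\in K\}$. Let $\{g_\nu:\nu<\omega_1\}$ be dense in $C(K)$. Since $K$ is nonmetrizable, for each $\alpha<\omega_1$ there are $x_\alpha\ne y_\alpha$ not separated by any $g_\nu$ with $\nu<\alpha$.

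Each pair $\{x_\alpha,y_\alpha\}$ occurs only countably often. So there is an uncountable $S$ on which these pairs are distinct and form a $\Delta$-system with a root of at most one point. Interchanging $x_\alpha$ and $y_\alpha$ where necessary, we may assume that the $x_\alpha$, $\alpha\in S$, are distinct and differ from all $y_\beta$, $\beta\in S$.

Lemma 2.1 gives an uncountable $\Gamma\subseteq S$ and an operator
$$T:C(K)\to c_0(\Gamma),\qquad Tf=(f(x_\alpha)-f(y_\alpha))_{\alpha\in\Gamma}.$$
For $\lambda\in\ell_1(\Gamma)$, the measure $T^*\lambda$ has mass $\lambda_\alpha$ at $x_\alpha$. Hence $\|T^*\lambda\|\ge\|\lambda\|_1$, and $T$ is onto. Preimages of the unit vectors satisfy (2.1). ∎

**Proof of (2).** Let $J_d$ be the intersection of the kernels of the irreducible representations of dimension at most $d$, with $J_0=C$.

Suppose that every $C/J_d$ is separable. Then some separable subalgebra $C'$ maps onto all these quotients. Irreducible representations of $C$ remain irreducible on $C'$, and inequivalent ones remain inequivalent. By Kaplansky's Stone–Weierstrass theorem for type I algebras [Di, §11.1], this implies $C'=C$, a contradiction.

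Let $d$ be least such that $C/J_d$ is nonseparable. Then $J_{d-1}/J_d$ is nonseparable and $d$-homogeneous. By [Fe], it is the algebra of sections vanishing at infinity of a locally trivial bundle of $d\times d$ matrix algebras over a locally compact Hausdorff space $Y$. The space $Y$ cannot be second countable. So the centre $C_0(Y)$ is a nonseparable commutative subquotient of $C$, and (1) applies. ∎

**Proof of (3).** The hypotheses pass to subalgebras, so assume that $C$ has density $\omega_1$. By (1), we may assume that all commutative subquotients of $C$ are separable. The image of an irreducible representation of a type I algebra contains the compact operators. Hence all irreducible representations of subalgebras of $C$ act on separable spaces.

We claim that $C$ has an ideal that is not $\sigma$-unital. Suppose otherwise. The union of a strictly increasing $\omega_1$-chain of ideals is a non-$\sigma$-unital ideal, so there is an ideal $J$ maximal among the separable ideals. The nonzero type I algebra $C/J$ has a nonzero commutative hereditary subalgebra $D$ [Pe, §6.1], which is separable. The ideal generated by $D$ is $\sigma$-unital. By Brown's theorem [Br] it is stably isomorphic to its full hereditary subalgebra $D$, so it is separable. This contradicts the maximality of $J$.

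Let $I$ be a non-$\sigma$-unital ideal, with dense subset $\{g_\nu:\nu<\omega_1\}$. A convergent sum $\sum_{\nu<\alpha}c_\nu g_\nu^*g_\nu$ with all $c_\nu>0$ is not strictly positive. Hence some pure state $\varphi_\alpha$ of $I$ vanishes on it. Its GNS triple $(\rho_\alpha,H_\alpha,\xi_\alpha)$ satisfies $\rho_\alpha(g_\nu)\xi_\alpha=0$ for $\nu<\alpha$.

For a fixed irreducible representation $\rho$ of $I$, the subspaces $\bigcap_{\nu<\alpha}\ker\rho(g_\nu)$ decrease to $\{0\}$ in a separable space, so they are eventually $\{0\}$. Thus each equivalence class contains only countably many $\rho_\alpha$. By Lemma 2.1 there is an uncountable $\Gamma$ such that the $\rho_\alpha$, $\alpha\in\Gamma$, are pairwise inequivalent and $(\varphi_\alpha(a))_{\alpha\in\Gamma}\in c_0(\Gamma)$ for all $a\in I$.

Since $\|\rho_\alpha(a)\xi_\alpha\|^2=\varphi_\alpha(a^*a)$, we obtain an operator
$$T:I\to\Big(\bigoplus_{\alpha\in\Gamma}H_\alpha\Big)_{c_0},\qquad Ta=(\rho_\alpha(a)\xi_\alpha)_{\alpha\in\Gamma}.$$
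By inequivalence, $(\bigoplus\rho_\alpha)(I)''=\prod B(H_\alpha)$. Kaplansky's density theorem shows that $T^*$ is isometric, so $T$ is onto.

Choose $a_\beta\in I$ with $\rho_\alpha(a_\beta)\xi_\alpha=\delta_{\alpha\beta}\xi_\alpha$. The subalgebra $\{a\in I:\rho_\alpha(a)\xi_\alpha=\rho_\alpha(a^*)\xi_\alpha=0\}$ contains $a_\beta^*a_\beta$ exactly when $\beta\neq\alpha$. So $\{a_\beta^*a_\beta:\beta\in\Gamma\}$ is irredundant. ∎

## 3. A completely positive map

From now on we work in ZFC.

Let $H=\ell_2$, with basis $e_0,e_1,\dots$, matrix units $e_{jk}$ and compact operators $\mathcal K$. For $x\in B(H)$ write $x_{jk}=\langle xe_k,e_j\rangle$. Let $P_n$ be the projection onto $\operatorname{span}\{e_j:j<n\}$, and let $M_n=P_nB(H)P_n$. Fix the faithful normal state
$$\sigma(x)=\sum_{j\ge0}2^{-j-1}x_{jj}.$$
Von Neumann algebras on $H$ are understood to contain $1$.

**Lemma 3.1.** *There is a normal unital completely positive map $\Psi:B(H)\to B(H)$ with the following property. If $N_0,N_1,\dots$ are von Neumann algebras on $H$, all different from $\mathbb C1$, and $\Psi(N_{n+1})\subseteq N_n$ for all $n$, then $N_n=B(H)$ for all $n$.*

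*Proof.* For $m=0,1,2,\dots$ in turn, list the following $2m+1$ pairs. Each consists of a hermitian normal functional of $x$ and a self-adjoint element of $M_{m+1}$:
$$\big(x_{jm}+x_{mj},\ e_{jm}+e_{mj}\big),\qquad \big(i(x_{jm}-x_{mj}),\ i(e_{jm}-e_{mj})\big)\qquad(j<m),$$
$$\big(x_{mm}-x_{m+1,m+1},\ P_{m+1}\big).$$
Call the resulting sequence $(f_k,t_k)_{k\ge1}$. Then:

* $t_k\in M_k$;
* $f_l(t_k)\ne0$ if and only if $l=k$;
* $\bigcap_k\ker f_k=\mathbb C1$.

Each $f_k$ involves only finitely many matrix entries. After multiplying it by a small positive constant, we may therefore assume that both functionals $2^{-k}\sigma\pm f_k$ are positive.

Put $s_k=e_{0k}+e_{k0}$ and
$$\Lambda(x)=\sum_{k\ge1}f_k(x)s_k,\qquad \Psi(x)=\sigma(x)1+\Lambda(x).$$
The map $\Psi$ is normal and unital. It is completely positive because
$$\Psi(x)=\sum_{k\ge1}\Big[(2^{-k}\sigma+f_k)(x)\frac{1+s_k}2+(2^{-k}\sigma-f_k)(x)\frac{1-s_k}2\Big].$$

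Let $(N_n)$ be as in the statement. Then $\Lambda(N_{n+1})\subseteq N_n$. For self-adjoint $x$ put $v(x)=\sum_k f_k(x)e_k$. This is a real vector orthogonal to $e_0$, and it vanishes only for scalar $x$. If $\|v(x)\|=1$, then $\Lambda(x)$ interchanges $e_0$ and $v(x)$ and vanishes on their orthogonal complement. Its spectrum is then $\{-1,0,1\}$. Since $N_{n+1}\ne\mathbb C1$, it follows that $\dim N_n\ge3$ for all $n$.

Consequently each $N_{n+1}$ contains self-adjoint $x,y$ with $v(x),v(y)$ orthonormal. Then $\Lambda(x)^2\Lambda(y)^2=e_{00}$. Thus $M_1\subseteq N_n$ for all $n$.

Suppose that $M_k\subseteq N_n$ for all $n$. Then $f_k(t_k)s_k=\Lambda(t_k)\in N_n$ for all $n$. Since $M_k$ and $s_k$ generate $M_{k+1}$, we get $M_{k+1}\subseteq N_n$ for all $n$. By induction, $N_n=B(H)$. ∎

## 4. Two asymptotic conditions

By the normal form of Stinespring's theorem, there is an isometry $W:H\to H\otimes H$ with $\Psi(x)=W^*(x\otimes1)W$. Choose a bijection $\iota:\omega^3\to\omega$ with $\iota(j,k,l)\ge l$. Let $U:H\otimes H\otimes H\to H$ be the unitary sending $e_j\otimes e_k\otimes e_l$ to $e_{\iota(j,k,l)}$.

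For $x\in B(H)$ and $\zeta,\xi\in H$ define
$$\kappa(x)=U(x\otimes1\otimes1)U^*,\qquad V_\zeta\xi=U(W\xi\otimes\zeta).$$
Then $\kappa$ is a unital \*-homomorphism, and $\kappa(x)$ is compact only if $x=0$. The operator $V_\zeta$ depends linearly on $\zeta$, and
$$\langle V_\zeta\xi,V_{\zeta'}\xi'\rangle=\langle\xi,\xi'\rangle\langle\zeta,\zeta'\rangle,\qquad V_\zeta^*\kappa(x)V_\zeta=\|\zeta\|^2\Psi(x),\tag{4.1}$$
$$P_n\zeta=0\ \Longrightarrow\ P_nV_\zeta=0.\tag{4.2}$$

For $n\ge1$ define a seminorm on $B(H)$ by
$$|x|_n=\inf\{\|(x-V_\zeta)P_n\|:\zeta\in H,\ P_n\zeta=0\}.$$
These seminorms increase with $n$. By (4.2),
$$\|P_nxP_n\|\le|x|_n\le\|xP_n\|,\qquad |\sigma(x)|\le|x|_n+2^{-n}\|x\|.\tag{4.3}$$
In particular, every projection $p$ satisfies
$$\|(1-p)P_n\|^2\le|1-p|_n.\tag{4.4}$$

Let $\mathcal M=\ell_\infty(\omega_1,B(H))$, and write $\pi_\alpha(a)=a(\alpha)$ for $a\in\mathcal M$. Let $\mathcal E$ be the set of all $a\in\mathcal M$ satisfying the following conditions for every $\alpha<\omega_1$ and every nonzero limit ordinal $\delta<\omega_1$.

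* **$(S_\alpha)$** The operator $\big(a(\alpha)-\kappa(a(\alpha+1))\big)\kappa(P_k)$ is compact for every $k$.
* **$(L_\delta)$** For every $n$, $\displaystyle\lim_{\nu\uparrow\delta}\big|a(\nu)-\sigma(a(\delta))1\big|_n=0$.

The set $\mathcal E$ is a norm-closed linear subspace of $\mathcal M$. We shall construct a C\*-algebra inside it.

## 5. The construction

A *tower of length* $\beta\le\omega_1$ is a family $(A_\alpha)_{\alpha\le\beta}$ of subalgebras of $\mathcal M$ such that:

* **(T1)** $A_\alpha\subseteq\mathcal E$, and the elements of $A_\alpha$ vanish on $[\alpha,\omega_1)$;
* **(T2)** $A_\alpha$ is an ideal of $A_{\alpha'}$ for $\alpha\le\alpha'\le\beta$, and $A_\delta=\overline{\bigcup_{\alpha<\delta}A_\alpha}$ for limit $\delta\le\beta$;
* **(T3)** $\pi_\alpha(A_{\alpha+1})=\mathcal K$ and $A_{\alpha+1}\cap\ker\pi_\alpha=A_\alpha$ for $\alpha<\beta$.

We use the following standard facts [Ef; Da, Chapter III]. The class of separable AF algebras is closed under hereditary subalgebras, quotients, extensions and countable inductive limits. Such algebras have approximate units of projections. A \*-homomorphism from a matrix algebra into a quotient of a separable AF algebra lifts to a \*-homomorphism into that algebra. Homomorphisms are not assumed to be unital.

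In particular, in any tower, $A_\alpha$ is separable and AF for countable $\alpha$.

**Lemma 5.1.** *Let $C$ be a separable AF algebra, $J$ an ideal of $C$, and $q\in C$ a projection.*

*(a) Every \*-homomorphism $\varphi:M_r\to C/J$ with $\varphi(1)(q+J)=0$ lifts to a \*-homomorphism $\theta:M_r\to C$ with $\theta(1)q=0$.*

*(b) For $h\in C_+$ and $\varepsilon>0$ there is a projection $q'\ge q$ with $q'-q\in J$ and $\|(1-q')h\|<\|(1-q)h+J\|+\varepsilon$.*

*Proof.* For (a), lift inside the AF algebra $(1-q)C(1-q)$. For (b), let $(u_k)$ be an approximate unit of projections for its ideal $(1-q)J(1-q)$, and put $z=(1-q)h^2(1-q)$. Then
$$\|(1-q-u_k)h\|^2=\|(1-u_k)z(1-u_k)\|\longrightarrow\|z+J\|=\|(1-q)h+J\|^2.$$
Take $q'=q+u_k$ for large $k$. ∎

Let $\tau$ be a state on $M_r$. Call a \*-homomorphism $\varphi:M_r\to B(H)$ *$(\tau,n,\varepsilon)$-good* if
$$|\varphi(d)-\tau(d)1|_n\le\varepsilon\|d\|\qquad(d\in M_r).$$
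For such a $\varphi$ and $y\in B(H)$, (4.3) and (4.4) give
$$y\varphi(1)=0\ \Longrightarrow\ |y|_n\le\|y(1-\varphi(1))P_n\|\le\sqrt\varepsilon\,\|y\|.\tag{5.1}$$

**Lemma 5.2.** *Consider a tower of length $\beta+1<\omega_1$. For every state $\tau$ on $M_r$, every $n\ge1$ and every $\varepsilon>0$, there is a \*-homomorphism $\theta:M_r\to A_{\beta+1}$ such that $\pi_\alpha\theta$ is $(\tau,n,\varepsilon)$-good for all $\alpha\le\beta$.*

*Proof.* We argue by induction on $\beta$.

*The top coordinate.* Choose $N\ge n$ with $2^{1-N}\le\varepsilon/2$. Let $(\rho,G,\Omega)$ be the GNS triple of $\tau$, and choose a linear isometry $j:G\ominus\mathbb C\Omega\to(1-P_N)H$. Define $Z:P_NH\otimes G\to H$ by
$$Z\big(\xi\otimes(\lambda\Omega+g)\big)=\lambda\xi+V_{jg}\xi\qquad(g\perp\Omega).$$
By (4.1) and (4.2), $Z$ is an isometry. So $\varphi(d)=Z(1\otimes\rho(d))Z^*$ defines a \*-homomorphism $M_r\to\mathcal K$.

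For $\xi\in P_NH$ we have
$$\varphi(d)\xi=\tau(d)\xi+V_{jg}\xi,\qquad\text{where } g=\rho(d)\Omega-\tau(d)\Omega.$$
Hence $|\varphi(d)-\tau(d)1|_N=0$. By (4.3),
$$|\sigma(\varphi(d))-\tau(d)|\le\tfrac\varepsilon2\|d\|.\tag{5.2}$$

*A final interval.* Lift $\varphi$ to $\psi:M_r\to A_{\beta+1}$ with $\pi_\beta\psi=\varphi$. There is $\gamma\le\beta$, either zero or a successor, such that $\pi_\alpha\psi$ is $(\tau,n,\varepsilon)$-good for all $\alpha\in[\gamma,\beta]$. If $\beta$ is zero or a successor, take $\gamma=\beta$. If $\beta$ is a limit, use (5.2) and $(L_\beta)$ for the elements $\psi(d)$. The convergence in $(L_\beta)$ is uniform for $\|d\|\le1$, since $M_r$ is finite-dimensional.

*The remaining coordinates.* If $\gamma=0$, we are done. Otherwise choose $\eta>0$ with $\eta+\sqrt\eta\le\varepsilon$. The inductive hypothesis, applied to the predecessor of $\gamma$, gives $\chi:M_r\to A_\gamma$ such that $\pi_\alpha\chi$ is $(\tau,n,\eta)$-good for all $\alpha<\gamma$.

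By Lemma 5.1(a), we may change $\psi$ modulo $A_\gamma$ so that $\psi(1)\chi(1)=0$. This does not affect the coordinates $\alpha\ge\gamma$. Then $\theta=\chi+\psi$ is a \*-homomorphism, and $\pi_\alpha\theta=\pi_\alpha\psi$ for $\alpha\in[\gamma,\beta]$. For $\alpha<\gamma$, (5.1) gives
$$|\theta(d)(\alpha)-\tau(d)1|_n\le(\eta+\sqrt\eta)\|d\|\le\varepsilon\|d\|.\qquad∎$$

The next lemma shows that conditions secured at earlier stages are inherited by later elements.

**Lemma 5.3.** *Consider a tower of length $\beta<\omega_1$, and let $m\in\mathcal M$ satisfy $mA_\beta\subseteq A_\beta$. Then $m$ satisfies $(S_\alpha)$ whenever $\alpha+1<\beta$, and $(L_\delta)$ for every limit $\delta<\beta$.*

*Proof.* Suppose that $\alpha+1<\beta$, and fix $k$. Choose $u\in A_{\alpha+2}$ with $u(\alpha+1)=P_k$. Both $u$ and $mu$ satisfy $(S_\alpha)$. So, modulo $\mathcal K$,
$$m(\alpha)\kappa(P_k)\equiv m(\alpha)u(\alpha)\kappa(P_k)\equiv\kappa\big(m(\alpha+1)P_k\big)\kappa(P_k)=\kappa(m(\alpha+1))\kappa(P_k).$$

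Now let $\delta<\beta$ be a limit, and fix $n,k$. Choose a projection $p\in A_{\delta+1}$ with $p(\delta)=P_k$. Since $\sigma(P_k)=1-2^{-k}$, condition $(L_\delta)$ for $p$ and (4.4) give
$$\limsup_{\nu\uparrow\delta}\|(1-p(\nu))P_n\|\le2^{-k/2}.$$
Write $m=mp+m(1-p)$ and apply $(L_\delta)$ to $mp$. We obtain
$$\limsup_{\nu\uparrow\delta}\big|m(\nu)-\sigma(m(\delta))1\big|_n\le\|m\|\,(2^{-k/2}+2^{-k}).$$
Let $k\to\infty$. ∎

**Proposition 5.4.** *There is a tower of length $\omega_1$.*

*Proof.* Let $A_0=\{0\}$, and let $A_1$ consist of the functions supported at $0$ with value in $\mathcal K$. At limit stages take the closure of the union. It lies in $\mathcal E$ because $\mathcal E$ is closed.

Suppose that a tower of length $\beta$ is given, with $0<\beta<\omega_1$. Fix a strictly positive $h\in A_\beta$. We first choose projections $0=q_0\le q_1\le\cdots$ in $A_\beta$ and \*-homomorphisms $\theta_n:M_n\to A_\beta$, $n\ge1$, such that
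$$\theta_n(1)\le q_n-q_{n-1},\qquad\|(1-q_n)h\|\to0.\tag{5.3}$$
The choice depends on whether $\beta$ is a successor or a limit.

*Case 1: $\beta=\gamma+1$.* Let $R_1,R_2,\dots$ be orthogonal rank-one projections on $H\otimes H$ with sum $1$. Put $Q_0=0$ and
$$Q_n=U\big(P_n\otimes(R_1+\dots+R_n)\big)U^*.$$
We arrange that
$$q_n(\gamma)=Q_n,\qquad\theta_n(d)(\gamma)=U(d\otimes R_n)U^*.\tag{5.4}$$

Given $q_{n-1}$, apply Lemma 5.1(a) with $J=A_\gamma$ to obtain $\theta_n$ as in (5.4), orthogonal to $q_{n-1}$. Apply it again to lift $Q_n-Q_{n-1}-\theta_n(1)(\gamma)$ to a projection $p$ orthogonal to $q_{n-1}+\theta_n(1)$. By Lemma 5.1(b), enlarge $q_{n-1}+\theta_n(1)+p$ to a projection $q_n$ with $q_n(\gamma)=Q_n$ and
$$\|(1-q_n)h\|<\|(1-Q_n)h(\gamma)\|+1/n.$$
The right side tends to $0$, because $h(\gamma)$ is compact and $Q_n\to1$ strongly.

*Case 2: $\beta$ is a limit.* Choose $0=\beta_0<\beta_1<\cdots$ cofinal in $\beta$, with $\beta_n$ a successor for $n\ge1$. Let $\tau_n=\sigma|_{M_n}/\sigma(P_n)$. We arrange that $q_n\in A_{\beta_n}$ and
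$$\pi_\nu\theta_n\text{ is }(\tau_n,n,1/n)\text{-good for all }\nu\in[\beta_{n-1},\beta_n).\tag{5.5}$$

Given $q_{n-1}\in A_{\beta_{n-1}}$, Lemma 5.2 supplies $\theta_n:M_n\to A_{\beta_n}$ satisfying (5.5). By Lemma 5.1(a), change it modulo $A_{\beta_{n-1}}$ so that it is orthogonal to $q_{n-1}$. This preserves (5.5). Lemma 5.1(b), with $C=A_\beta$ and $J=A_{\beta_n}$, gives a projection $q_n\in A_{\beta_n}$ above $q_{n-1}+\theta_n(1)$ with
$$\|(1-q_n)h\|<\|h+A_{\beta_n}\|+1/n.$$
The right side tends to $0$ by (T2).

*The next algebra.* In both cases, for $x\in\mathcal K$ define $\Theta(x)\in\mathcal M$ by
$$\Theta(x)(\nu)=\begin{cases}\sum_{n\ge1}\theta_n(P_nxP_n)(\nu),&\nu<\beta,\\ x,&\nu=\beta,\\ 0,&\nu>\beta.\end{cases}$$
The summands lie in orthogonal corners, so the sum converges strongly. The map $\Theta$ is a linear isometry preserving adjoints.

By (5.3), $(q_n)$ is an approximate unit for $A_\beta$, and
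$$\Theta(x)q_n=\sum_{k\le n}\theta_k(P_kxP_k)\in A_\beta.$$
Thus $\Theta(x)A_\beta\subseteq A_\beta$. Taking adjoints, also $A_\beta\Theta(x)\subseteq A_\beta$.

If $x,y\in M_k$, then $\Theta(xy)-\Theta(x)\Theta(y)$ involves only the summands with $n<k$, so it belongs to $A_\beta$. By continuity this holds for all $x,y\in\mathcal K$. Therefore
$$A_{\beta+1}=A_\beta+\Theta(\mathcal K)$$
is a \*-algebra containing $A_\beta$ as an ideal. It is closed, since it consists of those $a$ with $a(\beta)\in\mathcal K$ and $a-\Theta(a(\beta))\in A_\beta$. Conditions (T2) and (T3) are clear.

It remains to check that $\Theta(x)\in\mathcal E$. Conditions $(S_\alpha)$ for $\alpha\ge\beta$ and $(L_\delta)$ for $\delta>\beta$ are immediate. Lemma 5.3 covers all the others, except $(S_\gamma)$ in Case 1 and $(L_\beta)$ in Case 2.

In Case 1, (5.4) gives
$$\Theta(x)(\gamma)-\kappa(x)=U\Big(\sum_n(P_nxP_n-x)\otimes R_n\Big)U^*.$$
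This is compact, because its blocks are compact and their norms tend to $0$. So $(S_\gamma)$ holds.

In Case 2, let $\nu\in[\beta_{n-1},\beta_n)$. Apply (5.5) to the $n$-th summand of $\Theta(x)(\nu)$, and (5.1) to the sum of the other summands. This gives
$$\big|\Theta(x)(\nu)-\sigma(x)1\big|_n\le\Big(\frac1n+\frac1{\sqrt n}\Big)\|x\|+|\tau_n(P_nxP_n)-\sigma(x)|.$$
The right side tends to $0$ as $n\to\infty$. Since the seminorms increase with $n$, condition $(L_\beta)$ follows. ∎

## 6. Proof of Theorem A

Fix a tower of length $\omega_1$, and put $A=A_{\omega_1}=\bigcup_{\alpha<\omega_1}A_\alpha$.

This algebra has density $\omega_1$. It has a composition series with all successive quotients isomorphic to $\mathcal K$, so it is of type I and scattered (see [GK]). Every finite subset lies in a separable AF subalgebra. Locally finite-dimensional C\*-algebras of density at most $\omega_1$ are AF [FK], so $A$ is AF.

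**Lemma 6.1.** *For every $\alpha<\omega_1$, we have $A\cap\ker\pi_\alpha=A_\alpha$, and $\pi_\alpha(A)$ contains no nonzero scalar operator. In particular, $\pi_0$ embeds $A$ in $B(\ell_2)$.*

*Proof.* Let $a\in A$ and $a(\alpha)=0$. We show by induction that $a(\nu)=0$ for all $\nu\ge\alpha$. If $a(\nu)=0$, then $(S_\nu)$ says that $\kappa(a(\nu+1)P_k)$ is compact for all $k$, so $a(\nu+1)=0$. At a limit $\delta>\alpha$, condition $(L_\delta)$ for $a^*a$ and (4.3) give $\sigma(a(\delta)^*a(\delta))=0$. Since $\sigma$ is faithful, $a(\delta)=0$.

Next, for each $\beta\ge\alpha$, restriction to $[\alpha,\omega_1)$ induces an injective, and hence isometric, \*-homomorphism on $A_\beta/A_\alpha$. This follows by induction on $\beta$: injectivity passes to successors by (T3), and being isometric passes to limits by (T2). Hence $a\in A_\alpha$. The reverse inclusion is (T1).

Finally, suppose that $a(\alpha)=1$ for some $a\in A_\beta$, where $\alpha<\beta<\omega_1$. Every $b\in A$ would then satisfy $b=ab+(b-ab)\in A_\beta+A_\alpha=A_\beta$. This is impossible, since $A$ is nonseparable. ∎

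**Proposition 6.2.** *If $B\subseteq A$ is a nonseparable subalgebra, then $\pi_\alpha(B)$ acts irreducibly on $H$ for all sufficiently large $\alpha<\omega_1$.*

*Proof.* Put $N_\alpha=\pi_\alpha(B)''$. Since $B\not\subseteq A_\alpha$, Lemma 6.1 shows that $\pi_\alpha(B)$ contains a nonscalar operator for every $\alpha$. By Lemma 3.1, applied to the sequences $(N_{\alpha+n})_{n<\omega}$, it suffices to prove that
$$\Psi(N_{\alpha+1})\subseteq N_\alpha\quad\text{for all sufficiently large }\alpha.\tag{6.1}$$

*Step 1: pressing down.* For each limit $\delta<\omega_1$, choose $b_\delta\in B$ with $\|b_\delta\|\le1$ and $b_\delta(\delta)$ nonscalar. Put
$$y_\delta=b_\delta-\sigma(b_\delta(\delta))1\in B+\mathbb C1\subseteq\mathcal M.$$
Apply $(L_\delta)$ to $b_\delta$ and $b_\delta^*b_\delta$, and use (4.3) with $n=1$. This gives
$$\lim_{\alpha\uparrow\delta}\|y_\delta(\alpha)e_0\|^2=\sigma\big(y_\delta(\delta)^*y_\delta(\delta)\big)>0.$$
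So there are $\varepsilon>0$ and a stationary set $S$ of limit ordinals on which this limit exceeds $\varepsilon^2$.

For $k\ge1$ and $\delta\in S$, use $(L_\delta)$ to choose $g_k(\delta)<\delta$ such that
$$|y_\delta(\alpha)|_k<1/k\quad\text{and}\quad\|y_\delta(\alpha)e_0\|>\varepsilon\qquad\text{whenever }g_k(\delta)<\alpha<\delta.\tag{6.2}$$
By Fodor's lemma, each $g_k$ takes a constant value $\gamma_k$ on some unbounded subset of $S$. We prove (6.1) for every $\alpha>\sup_k\gamma_k$.

*Step 2: approximation at a fixed coordinate.* Fix such an $\alpha$. For each $k$, choose $\delta_k\in S$ above $\alpha$ with $g_k(\delta_k)=\gamma_k$, and put $Y_k=y_{\delta_k}(\alpha)$. Then $Y_k\in\pi_\alpha(B)+\mathbb C1$ and $\|Y_k\|\le2$. By (6.2), there are $\zeta_k\in H$ with
$$P_k\zeta_k=0,\qquad\|(Y_k-V_{\zeta_k})P_k\|<1/k.$$
Since $\|\zeta_k\|=\|V_{\zeta_k}e_0\|$, we have $\varepsilon-1/k\le\|\zeta_k\|\le3$. The operators involved are therefore uniformly bounded, and
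$$Y_k-V_{\zeta_k}\to0\quad\text{strongly}.\tag{6.3}$$

Let $c\in B$, and put $D=c(\alpha)-\kappa(c(\alpha+1))$. We claim that
$$DV_{\zeta_k}\to0\quad\text{strongly}.\tag{6.4}$$
Fix $\xi\in H$. The bounded sequence $(V_{\zeta_k}\xi)_k$ is weakly null by (4.2). For each $l$, the operator $D\kappa(P_l)$ is compact by $(S_\alpha)$, so $\|D\kappa(P_l)V_{\zeta_k}\xi\|\to0$. Moreover,
$$\|(1-\kappa(P_l))V_{\zeta_k}\xi\|\le3\,\|((1-P_l)\otimes1)W\xi\|.$$
The right side does not depend on $k$ and tends to $0$ as $l\to\infty$. This proves (6.4).

*Step 3: recovering $\Psi$.* By (6.3), (6.4) and (4.1), for all $\xi,\eta\in H$,
$$\begin{aligned}\langle Y_k^*c(\alpha)Y_k\xi,\eta\rangle&=\langle\kappa(c(\alpha+1))V_{\zeta_k}\xi,V_{\zeta_k}\eta\rangle+o(1)\\&=\|\zeta_k\|^2\langle\Psi(c(\alpha+1))\xi,\eta\rangle+o(1).\end{aligned}$$
The operators $Y_k^*c(\alpha)Y_k$ belong to $\pi_\alpha(B)$. Along a subsequence, $\|\zeta_k\|$ converges to a positive number. Hence $\Psi(c(\alpha+1))\in N_\alpha$.

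This holds for every $c\in B$. Since $\Psi$ is normal and unital, (6.1) follows. ∎

We now prove the remaining assertions of Theorem A.

**Nonseparable subalgebras.** Let $B\subseteq A$ be a nonseparable subalgebra. Choose $\gamma<\omega_1$ such that $\pi_\alpha|_B$ is irreducible for all $\alpha\ge\gamma$. Subalgebras of type I algebras are of type I, and the image of an irreducible representation of a type I algebra contains the compact operators [Di, §4.3]. Thus $\mathcal K\subseteq\pi_\alpha(B)$ for $\alpha\ge\gamma$.

Given $\alpha\ge\gamma$ and $a\in A_{\alpha+1}$, choose $b\in B$ with $b(\alpha)=a(\alpha)$. By Lemma 6.1, $a-b\in A_\alpha$. Hence
$$A_{\alpha+1}\subseteq B+A_\alpha\qquad(\alpha\ge\gamma).$$
The sum $B+A_\gamma$ of a subalgebra and an ideal is closed. By transfinite induction it contains every $A_\alpha$, so $B+A_\gamma=A$.

**Irredundant sets.** Suppose that $X\subseteq A$ is uncountable and irredundant. Split it into disjoint uncountable sets $X_0$ and $X_1$. Since $X_0$ is norm discrete, $B=C^*(X_0)$ is nonseparable. Therefore $B+A_\gamma=A$ for some $\gamma<\omega_1$, and the Banach space $A/B$ is separable.

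As $X_1$ is uncountable, there is $x\in X_1$ such that $x+B$ lies in the closure of $\{y+B:y\in X_1\setminus\{x\}\}$. Then
$$x\in\overline{B+(X_1\setminus\{x\})}\subseteq C^*(X\setminus\{x\}),$$
a contradiction.

**Commutative subquotients.** Let $q:B\to C$ be a surjective \*-homomorphism, where $B$ is a subalgebra of $A$ and $C$ is commutative. If $B$ is separable, so is $C$.

Otherwise $B/(B\cap A_\gamma)\cong A/A_\gamma$ for some $\gamma<\omega_1$. This algebra has a composition series with all successive quotients isomorphic to $\mathcal K$, so it has no characters. Its commutative quotient $C/q(B\cap A_\gamma)$ is therefore zero. Thus $C=q(B\cap A_\gamma)$ is separable. This completes the proof of Theorem A. ∎

**Remarks.**

1. The tightness assumption in Theorem B(3) cannot be dropped, since $A$ is of type I. Its failure for $A$ can be seen directly. By $(L_\delta)$ and (4.3), the map $\alpha\mapsto\sigma\circ\pi_\alpha$ is weak\* continuous on $\omega_1$. These states converge to $0$ as $\alpha\to\omega_1$, but any countably many of them lie in a compact set of states.
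2. By [Hi], under PFA the algebra $A$ has an uncountable almost irredundant set. Theorem A shows that the word "almost" cannot be removed from Hida's theorem.
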